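\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}

\begin{document}

\title{Exact Horizon Identities for Black-Hole First Laws: A Local Criterion and Its Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For some black holes the first-law covector, continued away from the horizon, is exactly proportional to the differential of the horizon constraint. Such identities have been verified for individual solutions with separately prescribed thermodynamic functions. We determine when they hold. We fix one covariant extension, built from the Wald density and the local surface gravity, and compute its defect for cohomogeneity-one black holes in theories with arbitrary dependence on the Riemann tensor. The identity holds precisely when an explicit local one-form vanishes, and its coefficient is then universal. We solve this condition completely in two settings. In Einstein--Maxwell theory with one scalar, in any dimension $D\geq4$ and with curved horizons, it forces the scalar potential and gauge couplings into a known exactly solvable class. In Einstein--Weyl gravity, apart from one excluded value of the cosmological constant, it forces the Schwarzschild--(anti-)de Sitter metric. Lovelock, quasitopological, BTZ, and equal-spin Kerr--AdS black holes satisfy the identity. Kaluza--Klein dyons and the Lifshitz black hole of new massive gravity violate it. The differential rank test thereby becomes a condition on the dynamics that the first law does not imply.
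\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}

The laws of black-hole mechanics tie the charges of a solution to the geometry of its horizon \cite{Bardeen1973,Hawking1975}. Gravitational equations can in turn be given a thermodynamic form, either on local Rindler horizons \cite{Jacobson1995} or on the horizon of a given solution \cite{Padmanabhan2002,Kothawala2009,Ahn2026}. It is natural to ask how much of this structure survives on nearby surfaces.

Kim posed this question on a space of metrics with a marked radial surface \cite{Kim2026}. A rank test decides whether an extended first-law covector $\bar\Theta$ is proportional to the differential of a horizon constraint $C_H$. On the horizon the test always succeeds. The stronger identity $\bar\Theta=\mu\,dC_H$ in a neighborhood was verified there for Kerr--Newman and for two families in new massive gravity (NMG). Each family was given its own extension. No general condition for the identity was obtained, and no black hole was found to violate it.

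A related question has been studied for Verlinde's equipotential screens \cite{Verlinde2011}. Chen and Li obtained a first law on such screens for spherical metrics with $g_{tt}g_{rr}=-1$, defining the entropy by integration \cite{Chen2011}. Wang and Braunstein showed that the law generally fails in static vacuum Einstein gravity, with spherical symmetry as an exception \cite{Wang2018}. These results leave open the effects of scalar hair and of general curvature couplings.

We obtain three results. Theorem~1 gives the exact defect of a single covariant extension, for all cohomogeneity-one black holes in a large class of theories. It yields a necessary and sufficient local condition for the identity. Theorem~2 solves the condition in Einstein--Maxwell--scalar gravity, and Theorem~3 solves it in Einstein--Weyl gravity. The two NMG identities of Ref.~\cite{Kim2026} are special cases of Theorem~1, and the Kerr--Newman identity has the same normal form.

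Two ingredients come from earlier work. The radially conserved one-form used in the proof of Theorem~1 is the reduced Iyer--Wald charge variation \cite{Wald1993,IyerWald1994}, whose use for static black holes is standard \cite{LiuLu2014,FanLuQuadratic}. The solutions selected by Theorem~2 were constructed from special ans\"atze in Refs.~\cite{Anabalon2012,Feng2014,FanLuHair}. Our contribution is the defect criterion and the proofs that these solutions, and the Einstein metrics of Theorem~3, are the only ones that satisfy it.

\section{Physical first law and covariant extensions}
\subsection{Marked surfaces}

Let $\lambda$ label a smooth family of stationary solutions with a nondegenerate horizon. We denote all charges other than the mass by $Q_a$, including angular momenta, and their potentials by $\Phi^a$. Couplings and boundary conditions are fixed. We assume that they give an integrable mass obeying
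\begin{equation}
dM=T_H\,dS+\Phi_H^a\,dQ_a .
\label{eq:firstlaw}
\end{equation}
Following Ref.~\cite{Kim2026}, let $\mathcal P$ have coordinates $(R,\lambda)$, where $R$ marks a radial surface. Extensions of the horizon quantities define
\begin{equation}
\bar\Theta=dM-\bar T\,d\bar S-\bar\Phi^a\,dQ_a .
\end{equation}
The index $\Delta_{\rm th}$ is zero at a point if $\bar\Theta$ is a multiple of $dC_H$ there, and is one otherwise. An exact identity is a relation $\bar\Theta=\mu\,dC_H$, with smooth $\mu$, on an open set. A prime denotes $\partial_R$ at fixed $\lambda$.

\subsection{Why the extension must be fixed}

If the extensions can be chosen freely, an exact identity always exists. Suppose that $(M,Q_a)$ are coordinates on the family, and take any regular $C_H$ and any $\bar S$. Since $T_H\neq0$, the functions $(\bar S,Q_a,C_H)$ are coordinates near the horizon. The choices
\begin{equation}
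\bar T=\frac{\partial M}{\partial\bar S},\qquad
\bar\Phi^a=\frac{\partial M}{\partial Q_a},\qquad
\mu=\frac{\partial M}{\partial C_H}
\label{eq:trivial}
\end{equation}
give $\bar\Theta=\mu\,dC_H$. By Eq.~\eqref{eq:firstlaw}, they have the correct horizon values. The test is therefore informative only when the extension is specified independently of its outcome.

\subsection{Reduced theories and surface data}

We consider cohomogeneity-one metrics
\begin{equation}
ds^2=-U\,dt^2+\frac{dR^2}{U}+ds_\Sigma^2 .
\label{eq:metric}
\end{equation}
The sections $\Sigma$ are compact and locally homogeneous, and rotating angles enter through $d\varphi-\bar\Omega(R)\,dt$. The coordinate $R$ is affine along radial null geodesics. Shifting it by a function of $\lambda$ affects none of our statements.

Reduction on $\Sigma$ gives a two-dimensional theory with scalars $X^I$. These include the scale factors of $\Sigma$, the matter scalars, and the field strengths $\mathcal E^a=-(\bar\Phi^a)'$. Constant charges are introduced by adding $-Q_a\mathcal E^a$ to the reduced Lagrangian $\mathcal L$. We require $\mathcal L$ to be a smooth function of $X^I$, $Q_a$, and
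\begin{gather}
\mathcal K=-U'',\qquad \Box X^I=(UX'^I)',\label{eq:letters1}\\
UX'^IX'^J,\quad U^2X''^IX'^JX'^K,\quad U^2X''^IX''^J .
\label{eq:letters2}
\end{gather}
Here $\mathcal K$ is the two-dimensional scalar curvature.

This class contains every Lagrangian that is a smooth function of scalar contractions of the Riemann tensor, abelian field strengths, scalar fields, and their first two covariant derivatives of the scalars. Indeed, the reduction involves only $\mathcal K$, $X$, $\nabla X$, and $\nabla\nabla X$. Besides $\Box X$, the null-frame components of the last two are proportional to $X'$, $X''$, $UX'$, and $U^2X''$, with boost weights $-1,-2,1,2$. Their weight-zero monomials are generated by Eq.~\eqref{eq:letters2}.

Define
\begin{gather}
s=\frac{\partial\mathcal L}{\partial\mathcal K},\qquad
b_I=\frac{\partial\mathcal L}{\partial(\Box X^I)},\nonumber\\
U\gamma_I=\frac{\partial\mathcal L}{\partial X'^I},\qquad
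U^2\beta_I=\frac{\partial\mathcal L}{\partial X''^I}.
\label{eq:coefficients}
\end{gather}
The last two derivatives act only through Eq.~\eqref{eq:letters2}, so $\gamma_I$ and $\beta_I$ are smooth at $U=0$. The covariant extension is
\begin{equation}
C_H=U,\qquad \bar T=\frac{U'}{4\pi},\qquad \bar S=4\pi s ,
\label{eq:extension}
\end{equation}
with $\bar\Phi^a$ the gauge and frame-dragging potentials on the marked surface, in the gauge of Eq.~\eqref{eq:firstlaw}. Thus $\bar S$ is the integrated Wald density and $\bar T$ is the local surface gravity divided by $2\pi$. This prescription agrees with those used for NMG in Ref.~\cite{Kim2026}.

\section{Defect criterion and its scope}
\subsection{The defect one-form}

\emph{Theorem 1.} For every family in the class above that obeys Eq.~\eqref{eq:firstlaw},
\begin{equation}
\bar\Theta=-s'\,dU+U\eta,\qquad \eta(\partial_R)=0,
\label{eq:main}
\end{equation}
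where a dot denotes a sum over $I$ and
\begin{align}
\eta={}&-2\,ds'+(\gamma-b')\cdot dX-X'\cdot db\nonumber\\
&+2\beta\cdot\bigl(X'\,dU-U'\,dX+U\,dX'\bigr)\nonumber\\
&+U\bigl(X'\cdot d\beta-\beta'\cdot dX\bigr).
\label{eq:eta}
\end{align}
At a point with $UU'\neq0$, the index $\Delta_{\rm th}$ vanishes if and only if $\eta=0$. On an open set where $UU'\neq0$ densely, an exact identity holds if and only if $\eta=0$ throughout, and it then reads
\begin{equation}
\bar\Theta=-\frac{\bar S'}{4\pi}\,dU .
\label{eq:normal}
\end{equation}

Appendix~\ref{app:defect} derives Eqs.~\eqref{eq:main} and \eqref{eq:eta}. For the remaining statements, suppose that $\bar\Theta=\mu\,dU$ at a point. Evaluation on $\partial_R$ gives $(\mu+s')U'=0$. Hence $\mu=-s'$ and $U\eta=0$. The converse is immediate, and continuity gives the statement on open sets.

The coefficient $-s'$ is smooth, so pointwise success on such a set already implies a smooth identity. The theorem also locates every failure. If $e$ is a parameter variation at fixed $R$, then
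\begin{equation}
v=e-\frac{dU(e)}{U'}\,\partial_R
\end{equation}
satisfies $dU(v)=0$ and $\bar\Theta(v)=U\eta(e)$. For static families, Eq.~\eqref{eq:normal} therefore says that the first law holds on every equipotential screen.

\subsection{Dependence on the normalization}

The constraint can be multiplied by any positive function $w(\bar S)$. Take $C_H=wU$ and $\bar T=C_H'/(4\pi w)$. Since $w'\,d\bar S=\bar S'\,dw$, the new covector is
\begin{equation}
\bar\Theta_w=-\frac{s'}{w}\,dC_H+U\eta .
\label{eq:weight}
\end{equation}
The defect is unchanged. This freedom includes the polynomial constraint and temperature used for Kerr--Newman in Ref.~\cite{Kim2026}.

\section{Scalar hair}
\subsection{Gradient flows}

Let $D=n+2$ and $ds_\Sigma^2=r^2d\Sigma_k^2$, where $d\Sigma_k^2$ has constant curvature $k$. We choose units in which $16\pi G_N$ equals the volume of $d\Sigma_k^2$. For $n=1$ this means $8G_N=1$. Consider
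\begin{equation}
L=R_{\rm sc}-\tfrac12G_{ij}\partial\phi^i\!\cdot\partial\phi^j-V(\phi)
-\tfrac14Z_{ab}(\phi)F^a\!\cdot F^b ,
\end{equation}
with $G_{ij}$ and $Z_{ab}$ positive definite. Put $W=\frac12Z^{ab}Q_aQ_b$, where $Z^{ab}$ is the inverse of $Z_{ab}$. After the field strengths are eliminated,
\begin{align}
\mathcal L=r^n\Bigl[&\mathcal K-\frac{2n\Box r}{r}+\frac{n(n-1)(k-Ur'^2)}{r^2}\nonumber\\
&-\tfrac12UG_{ij}\phi'^i\phi'^j-V-r^{-2n}W\Bigr].
\end{align}
Equation~\eqref{eq:eta} becomes
\begin{equation}
\eta=-r^{n-1}\bigl(2n\,dr'+rG_{ij}\phi'^i\,d\phi^j\bigr).
\label{eq:etascalar}
\end{equation}

Suppose that the map from $\mathcal P$ to the scalar target space has constant rank. If $\eta=0$, then $dr'$ annihilates the kernel of this map, so $r'$ is locally a function on its image. It follows that $\eta=0$ is equivalent to
\begin{equation}
r'=h(\phi),\qquad r\phi'^i=-2n\nabla^ih ,
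\label{eq:flow}
\end{equation}
with the gradient taken on the image. A single function $h$ must govern every member, whatever its mass and charges.

First-order flows for nonextremal black holes are familiar in supergravity \cite{LuPopeVazquez2005,Perz2009}. Equation~\eqref{eq:flow} identifies the flows that have this thermodynamic meaning. For example, the four-charge solutions of Ref.~\cite{DuffLiu1999} have $r^4=\prod_{i=1}^4(R+q_i)$ and scalars $H_i=r/(R+q_i)$, with target metric $\sum_i(d\ln H_i)^2$. They obey Eq.~\eqref{eq:flow} with $h=\frac14\sum_iH_i$, because $r'=h$ and $r(\ln H_i)'=h-H_i$.

The scalar term in Eq.~\eqref{eq:etascalar} cannot be removed by an algebraic change of prescription. By Eq.~\eqref{eq:main},
\begin{align}
dM-\bar\Phi^adQ_a={}&U'\,d(r^n)-\frac{nr^{n-1}}{r'}\,d(Ur'^2)\nonumber\\
&-r^nUG_{ij}\phi'^i\,d\phi^j .
\end{align}
Regard $U,r,\phi^i$ and their first derivatives as independent. For $N_s$ scalars and $Ur'\neq0$, the right side is a canonical one-form with $N_s+2$ conjugate pairs. Its exterior derivative has rank $2N_s+4$. Any rewriting $\bar T\,d\bar S+\sum_A\mu^AdC_A$ that is valid identically in these variables thus needs at least $N_s+1$ functions $C_A$.

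\subsection{Classification for one scalar}

Take one scalar with $G_{11}=1$, any number of gauge fields, and smooth $V$ and $Z_{ab}$. For constants $a_+>0>a_-$, define
\begin{gather}
a_+a_-=-\frac{n-1}{2n},\quad \epsilon=a_++a_-,\quad
\chi=\frac{n-1}{a_+-a_-},\nonumber\\
y(\phi)=e^{a_+\phi}-e^{a_-\phi},\nonumber\\
I(\phi)=v_1+v_2\int_0^\phi e^{\epsilon\psi}\,y(\psi)^{2/(n-1)}\,d\psi .
\label{eq:data}
\end{gather}
A subscript $\phi$ will denote a derivative.

\emph{Theorem 2.} Let $D\geq4$ and $k=\pm1$. Consider a connected family of static black holes on which $(M,Q_a)$ are local coordinates. Assume that each member has a nonconstant scalar, and that $r\to\infty$ and $\phi$ has a finite limit as $R\to\infty$. The exact identity holds throughout the exteriors if and only if there are constants $a_\pm$ as above and a function $q(\lambda)>0$ such that
\begin{equation}
\Bigl(\frac qr\Bigr)^{n-1}=y(\phi),\qquad
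r'=\frac{e^{-\epsilon\phi}y_\phi}{a_+-a_-},
\label{eq:profile}
\end{equation}
up to a shift and reflection of $\phi$ and a constant rescaling of $t$. In that case, on the range taken by the scalar,
\begin{align}
Z^{ab}={}&A_+^{ab}e^{-2a_+\phi}+A_-^{ab}e^{-2a_-\phi},\label{eq:Z}\\
V={}&e^{-2\epsilon\phi}\Bigl[\frac{y^2}{2}-\frac{n(n+1)}{(n-1)^2}\,y_\phi^2\Bigr]I\nonumber\\
&+\frac{n\,v_2}{n-1}\,e^{-\epsilon\phi}\,y^{(n+1)/(n-1)}\,y_\phi ,
\label{eq:V}
\end{align}
for constants $A_\pm^{ab}$, $v_1$, and $v_2$. With $W_\pm=\frac12A_\pm^{ab}Q_aQ_b$, the remaining metric function is
\begin{align}
U={}&ke^{\epsilon\phi}+\frac{r^2I}{\chi^2}\nonumber\\
&+\frac{y}{n\chi q^{2n-2}}
\Bigl(\frac{W_-}{a_+}e^{a_+\phi}+\frac{W_+}{a_-}e^{a_-\phi}\Bigr).
\label{eq:U}
\end{align}

The proof is in Appendix~\ref{app:scalar}. The flow equation makes the scalar profile self-similar, after which the field equations are linear in $U$. Independence of the mass and charges then separates them into curvature, potential, and charge parts. The curvature part fixes the profile, and the other two fix the theory.

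Equation~\eqref{eq:profile} is the profile of the massless Janis--Newman--Winicour solution and its higher-dimensional analogue. Black holes with this profile are known \cite{Anabalon2012,Feng2014,Cadoni2015}, and Fan and L\"u found the coupling \eqref{eq:Z} for one gauge field by assuming such a profile \cite{FanLuHair}. Theorem~2 derives it from a thermodynamic condition, with no ansatz beyond symmetry.

\subsection{Families that fail}

Expanding Eq.~\eqref{eq:V} as $\phi\to0^+$ gives the necessary condition
\begin{equation}
V_{\phi\phi}(0)=\frac{2(n-1)}{n(n+1)}\,V(0).
\end{equation}
Under the hypotheses of Theorem~2, every asymptotically flat family with massive scalar hair therefore violates the identity. So does every hairy AdS family whose scalar mass squared differs from $-2(D-3)/L_{\rm AdS}^2$. Equation~\eqref{eq:Z} also excludes the scalarized black holes with $Z=e^{\alpha\phi^2}$ \cite{Herdeiro2018}. Spherical symmetry alone does not secure a first law on screens.

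Exact solvability does not secure it either. In four dimensions a magnetic charge $P$ enters the reduced theory like an electric charge with the inverse coupling. For $Z=e^{a\phi}$,
\begin{equation}
W=\tfrac12\bigl(Q^2e^{-a\phi}+P^2e^{a\phi}\bigr).
\end{equation}
Since $4a_+a_-=-1$, hairy dyons with independent $(M,Q,P)$ can pass only when $a^2=1$. The Kaluza--Klein dyons, with $a^2=3$, fail.

The restriction $k\neq0$ is necessary. A neutral planar family generated by $(R,r,U)\to(qR,qr,q^2U)$ has $r'$ and $r\phi'$ depending only on $R/q$. Its defect is proportional to $d(R/q)$, and it vanishes for every potential because $\eta(\partial_R)=0$.

\section{Higher-curvature families}
\subsection{Single-function metrics}

Consider a vacuum theory $L(g,\mathrm{Riem})$ and a static family with $r=R$. Let $\mathcal L_0(R,U,U',U'')$ be the reduced Lagrangian on this ansatz. Then
\begin{equation}
s=-\frac{\partial\mathcal L_0}{\partial U''},\qquad
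b=\frac{\partial\mathcal L_0}{\partial U'} .
\end{equation}
Apart from $\Box r$, the second derivative of $r$ enters only through $(Ur''/r)^2$, so $\beta=0$. Using $\eta(\partial_R)=0$, we obtain
\begin{equation}
\eta=-d_\lambda(2s'+b),
\label{eq:single}
\end{equation}
where $d_\lambda$ acts at fixed $R$. The identity holds precisely when $2s'+b$ is the same function of $R$ for all members.

In Lovelock and quasitopological gravity, $\mathcal L_0$ is the second total derivative of a function $\mathcal G(R,U)$ \cite{Bueno2020}. Then $s=-\mathcal G_U$ and $b=2(\mathcal G_U)'$, so $2s'+b=0$. All these families satisfy Eq.~\eqref{eq:normal}, at every order in curvature.

\subsection{New massive gravity}

The NMG Lagrangian is \cite{BHT2009}
\begin{equation}
L=R_{\rm sc}-2\Lambda+\frac1{m^2}\Bigl(R_{\mu\nu}R^{\mu\nu}-\tfrac38R_{\rm sc}^2\Bigr).
\end{equation}
On static circular metrics it reduces to
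\begin{align}
\mathcal L={}&r\mathcal K-2\Box r-2\Lambda r\nonumber\\
&+\frac1{m^2}\Bigl(\frac{r\mathcal K^2}{8}+\frac{\mathcal K\,\Box r}{2}
+\frac{U^2r''^2}{2r}\Bigr).
\end{align}
Hence $\gamma=0$ and
\begin{equation}
s=r+\frac{r\mathcal K+2\Box r}{4m^2},\quad
b=-2+\frac{\mathcal K}{2m^2},\quad
\beta=\frac{r''}{m^2r}.
\end{equation}
For $r=R$ these give $2s'+b=-RU'''/(2m^2)$. The new-type black hole has $U$ quadratic in $R$, so it passes. At its coupling $U''=4m^2$, and therefore $s'=2$. This recovers the identity $\bar\Theta=-2\,dU$ of Ref.~\cite{Kim2026}.

The same theory contains a failure. At $m^2=1/2$ and $\Lambda=-13/2$, in units of the Lifshitz radius, it admits the black hole \cite{AyonBeato2009}
\begin{equation}
U=r^4(r^2-r_+^2),\qquad r'=r^{-2}.
\end{equation}
Here $s=-4r$, $b=-20+4r_+^2/r^2$, and $\beta=-4/r^6$. Equation~\eqref{eq:eta} gives $\eta=4r^{-4}d(r_+^2)$, so
\begin{equation}
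\bar\Theta=\frac{4}{r^2}\,dU+4(r^2-r_+^2)\,d(r_+^2).
\label{eq:lifshitz}
\end{equation}
This can be checked directly with $M=-2r_+^4$; the negative mass and entropy reflect the overall sign of the action. The first law holds at $r=r_+$, but $\Delta_{\rm th}=1$ at every point outside the horizon.

\subsection{Einstein--Weyl gravity}

In four dimensions, take
\begin{equation}
L=R_{\rm sc}-2\Lambda-\frac{1}{2m^2}C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma},
\end{equation}
and put $\sigma=3m^2/2\neq0$. The squared Weyl tensor of the static ansatz is $\frac43\sigma^2\zeta^2$, where
\begin{equation}
\zeta=-\frac1\sigma\Bigl(\frac{\mathcal K}{2}+\frac{\Box r}{r}+\frac{k-Ur'^2}{r^2}\Bigr).
\end{equation}
We find $s=r^2(1+\zeta)$, $b=2r(\zeta-2)$, $\gamma=-4r'(1+\zeta)$, and $\beta=0$. In terms of $z=3r^2-s$ and $\Psi=rs'$, the defect is
\begin{equation}
\eta=-\frac2r\bigl(d\Psi-r'\,dz\bigr).
\label{eq:etaweyl}
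\end{equation}

\emph{Theorem 3.} Let $\Lambda\neq3m^2$. If a static family has $\eta=0$ on an open set where $r'\neq0$ and $dM\neq0$, then its metrics there are Schwarzschild--(anti-)de Sitter, with horizon curvature $k$. Conversely, that family satisfies the exact identity.

Appendix~\ref{app:weyl} gives the proof, which needs no asymptotic expansion. In particular, the non-Schwarzschild black holes found numerically in Ref.~\cite{LPPS2015} violate the identity on a dense open subset of the region where $r'\neq0$ and $dM\neq0$.

\section{Rotating families}

On a locally AdS$_3$ solution of any theory $L(g,\mathrm{Riem})$, the derivative $\partial L/\partial R_{\mu\nu\rho\sigma}$ is a constant $\alpha$ times its Einstein value. The same is true of the momenta in Appendix~\ref{app:defect}. Rotating BTZ has $r=R$, so $\eta=-2\alpha\,dr'=0$ and
\begin{equation}
\bar\Theta=-\alpha\,dU .
\end{equation}
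The BTZ identity of Ref.~\cite{Kim2026} thus holds in all these theories.

Next consider Einstein gravity with section scale factors $e^{X_i}$. The derivative terms of $\mathcal L$ are $s[\mathcal K-2\sum_i\Box X_i-U(s'/s)^2-U\sum_iX_i'^2]$, where $s\propto\prod_ie^{X_i}$. They give
\begin{equation}
\eta=-2s\Bigl[d(s'/s)+\sum_iX_i'\,dX_i\Bigr].
\end{equation}
If $X_i=\ln q+\hat X_i(R/q)$, this form is proportional to $d(R/q)$, and hence vanishes. Equal-spin Kerr--AdS black holes in odd dimensions have this property \cite{Kunduri2006}. Their scale factors are $\varrho$ and $\varrho f^{1/2}$, with $f=1+(q/\varrho)^{D-1}$ and $dR=f^{-1/2}d\varrho$. They satisfy Eq.~\eqref{eq:normal} with the actual area and frame-dragging velocity of each surface.

Kerr--Newman is not of cohomogeneity one, so Theorem~1 does not apply to it. Nevertheless, Eq.~\eqref{eq:weight} with $w=R^2+a^2$ converts the identity of Ref.~\cite{Kim2026} into Eq.~\eqref{eq:normal}, with $U$ equal to $-g_{tt}$ on the axis.

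The same form holds for Myers--Perry black holes with arbitrary spins \cite{MyersPerry1986}. Write their horizon condition as $U=1-\hat m/\Pi(R,a_i)=0$, where the mass and angular momenta are linear in $\hat m$. Let $M_0$, $J_{0i}$, $T_0=\Pi'/(4\pi\Pi)$, $\bar S$, and $\bar\Omega^i$ belong to the solution with spins $a_i$ and horizon radius $R$. Then $M$, $J_i$, and $\bar T=U'/4\pi$ equal $1-U$ times $M_0$, $J_{0i}$, and $T_0$. The first law for that solution leaves $\bar\Theta=-(M_0-\bar\Omega^iJ_{0i})\,dU$. Evaluation on $\partial_R$ gives the coefficient in Eq.~\eqref{eq:normal}. This last extension is algebraic.

\begin{table}[t]
\caption{Outcome of the test for the covariant extension \eqref{eq:extension}. Every family obeys the first law on its horizon. Those that pass satisfy $\bar\Theta=-\bar S'dU/4\pi$. The hypotheses of Theorems 2 and 3 are understood.}
\label{tab:results}
\begin{ruledtabular}
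\begin{tabular}{ll}
Family & Exact identity\\
\hline
Lovelock and quasitopological & yes\\
Rotating BTZ in any $L(g,\mathrm{Riem})$ & yes\\
New-type NMG & yes\\
Equal-spin Kerr--AdS, odd $D$ & yes\\
One scalar with profile \eqref{eq:profile} & yes\\
All other one-scalar hair & no\\
Lifshitz NMG & no\\
Non-Einstein solutions, Einstein--Weyl & no
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion}

The horizon first law does not constrain $\eta$, because the defect enters Eq.~\eqref{eq:main} multiplied by $U$. The exact identity asks for its vanishing along the whole radial direction. Table~\ref{tab:results} shows that this separates families even within one theory. For scalar hair with curved horizons, the condition is strong enough to integrate the field equations and to determine the couplings.

Each failure refers to the covariant extension and its rescalings \eqref{eq:weight}. Equation~\eqref{eq:trivial} can always restore an identity, but the temperature or potentials then cease to be the local ones. As in Ref.~\cite{Kim2026}, the Wald density belongs to a specified Lagrangian. A topological term can change it away from the horizon.

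Several cases remain outside the results. Theorem~1 does not cover general rotating metrics, Chern--Simons terms, or Lagrangians with derivatives of the curvature. For several scalars we have the criterion \eqref{eq:flow} but no list of theories. We have not classified all NMG families, or Einstein--Weyl gravity at $\Lambda=3m^2$.

\section{Conclusions}

We computed the defect of the covariantly extended first law for cohomogeneity-one black holes,
\begin{equation}
\bar\Theta=-\frac{\bar S'}{4\pi}\,dU+U\eta ,
\end{equation}
with $\eta$ a local expression determined by the Lagrangian. Its vanishing is necessary and sufficient for an exact horizon identity. Under the stated hypotheses, the condition selects the theories \eqref{eq:Z} and \eqref{eq:V} among Einstein--Maxwell--scalar models, and the Einstein branch in Einstein--Weyl gravity. The known neighborhood identities share one normal form, and its failure is measured by an explicit one-form.

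\appendix
\section{Derivation of the defect}
\label{app:defect}

Regard $\mathcal L$ as a function of $U$, $X$, and their first two radial derivatives. In this appendix, subscripts on $\mathcal L$ denote partial derivatives in those variables. The Ostrogradsky momenta are
\begin{align}
p_1&=\mathcal L_{U''}=-s,\nonumber\\
p_0&=\mathcal L_{U'}-p_1'=b\cdot X'+s',\nonumber\\
\pi_1&=\mathcal L_{X''}=Ub+U^2\beta,\nonumber\\
\pi_0&=\mathcal L_{X'}-\pi_1'=U(\gamma-b'-2U'\beta-U\beta').
\label{eq:momenta}
\end{align}
Every solution obeys $p_0'=\mathcal L_U$, $\pi_0'=\mathcal L_X$, and $(\bar\Phi^a)'=\mathcal L_{Q_a}$. Define on $\mathcal P$
\begin{equation}
\theta=p_0\,dU+p_1\,dU'+\pi_0\cdot dX+\pi_1\cdot dX' .
\end{equation}
With a prime denoting the Lie derivative along $\partial_R$, the equations of motion give
\begin{equation}
\theta'=d\mathcal L-(\bar\Phi^a)'\,dQ_a,\qquad
\theta(\partial_R)=\mathcal L .
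\label{eq:theta}
\end{equation}
The second relation is the radial Hamiltonian constraint. It follows by restoring a lapse through $dR\to\nu\,dR$ and varying $\nu$.

The arguments \eqref{eq:letters1} and \eqref{eq:letters2} are invariant under $U\to c^2U$ and $R\to cR$. Therefore
\begin{equation}
2U\mathcal L_U+U'\mathcal L_{U'}-X'\cdot\mathcal L_{X'}-2X''\cdot\mathcal L_{X''}=0 .
\label{eq:euler}
\end{equation}
Let $\mathcal N=2Up_0+U'p_1-X'\cdot\pi_1$. Differentiating and using the equations of motion shows that $\mathcal N'$ is $\theta(\partial_R)$ plus the left side of Eq.~\eqref{eq:euler}. Thus $\mathcal N'=\mathcal L$, and
\begin{equation}
\vartheta=\theta-d\mathcal N+\bar\Phi^a\,dQ_a
\end{equation}
satisfies $\vartheta'=0$ and $\vartheta(\partial_R)=0$. It is consequently the pullback of a one-form on the parameter space.

Expanding $d\mathcal N$ gives
\begin{align}
\theta-d\mathcal N={}&-p_0\,dU-2U\,dp_0-U'\,dp_1\nonumber\\
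&+\pi_0\cdot dX+2\pi_1\cdot dX'+X'\cdot d\pi_1 .
\end{align}
After substitution of Eq.~\eqref{eq:momenta}, the terms $b\cdot X'\,dU$ and $Ub\cdot dX'$ cancel. What remains is
\begin{equation}
\vartheta=U'\,ds-s'\,dU+U\eta+\bar\Phi^a\,dQ_a ,
\label{eq:vartheta}
\end{equation}
with $\eta$ as in Eq.~\eqref{eq:eta}.

The horizon is a section of $\mathcal P$ over the parameter space. On it, $\vartheta$ restricts to $T_HdS+\Phi_H^adQ_a=dM$. Hence $\vartheta=dM$ everywhere, which proves the first part of Eq.~\eqref{eq:main}. Evaluating Eq.~\eqref{eq:vartheta} on $\partial_R$ gives $U\eta(\partial_R)=0$, and continuity gives the second part.

We record one consequence. When $\beta=0$, the relation $\eta(\partial_R)=0$ reads $2s''=(\gamma-2b')\cdot X'$. The constraint in Eq.~\eqref{eq:theta} then becomes
\begin{equation}
(Us')'=\mathcal L-s\mathcal K-b\cdot\Box X-\tfrac12U\gamma\cdot X' .
\label{eq:constraint}
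\end{equation}

\section{Proof of the scalar classification}
\label{app:scalar}

The field equations are $2nr''=-r\phi'^2$ and
\begin{align}
n(Ur^{n-1}r')'&=n(n-1)kr^{n-2}-r^nV-r^{-n}W,\nonumber\\
(r^nU\phi')'&=r^nV_\phi+r^{-n}W_\phi,\nonumber\\
(r^nU'-2Ur^{n-1}r')'&=-2(n-1)kr^{n-2}+2r^{-n}W .
\label{eq:EMS}
\end{align}
Since $r''\leq0$ and $r\to\infty$, we have $r'>0$ in the exterior.

If Eq.~\eqref{eq:profile} holds, then $r'$ and $r\phi'$ are functions of $\phi$ alone. Equation~\eqref{eq:etascalar} makes $\eta$ proportional to $d\phi$, and $\eta(\partial_R)=0$ gives $\eta=0$. We now prove the converse.

\subsection{Reduction to linear equations}

Assume $\eta=0$. Near a point with $\phi'\neq0$, choose a product neighborhood in the coordinates $(\phi,\lambda)$. Equation~\eqref{eq:flow} gives $r'=h(\phi)$ and $r\phi'=-2nh_\phi$. Thus
\begin{equation}
\ell\equiv\partial_\phi\ln r=-\frac{h}{2nh_\phi}
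\label{eq:ell}
\end{equation}
depends only on $\phi$, and $r=q(\lambda)g(\phi)$. Define
\begin{gather}
j=-g^{n-1}h/\ell,\qquad u=jU,\nonumber\\
\tau=q^2,\qquad e_a=q^{1-n}Q_a .
\end{gather}
Then $r^n\partial_R=-q^{n-1}j\,\partial_\phi$. With $\widehat W=\frac12Z^{ab}e_ae_b$, Eqs.~\eqref{eq:EMS} become
\begin{gather}
nj(\ell u)_\phi=n(n-1)kg^{2n-2}-\tau g^{2n}V-\widehat W,\label{eq:linA}\\
ju_\phi=\tau g^{2n}V_\phi+\widehat W_\phi,\label{eq:linB}\\
j\bigl[u_\phi-(j_\phi/j+2\ell)u\bigr]_\phi=2\widehat W-2(n-1)kg^{2n-2}.
\label{eq:linC}
\end{gather}

Suppose first that $\ell$ is not constant. The homogeneous forms of Eqs.~\eqref{eq:linA} and \eqref{eq:linB} require both $u$ and $\ell u$ to be constant, so they have only the zero solution. A variation at fixed $\phi$, $q$, and $Q_a$ therefore leaves $r$ and $U$ unchanged. By Eq.~\eqref{eq:normal} it also leaves $M$ unchanged, and so it is zero. It follows that $(q,Q_a)$, and hence $(\tau,e_a)$, are local coordinates on the family.

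We may now apply
\begin{equation}
1-\tau\partial_\tau-\tfrac12e_ae_b\partial_{e_a}\partial_{e_b},\qquad
\partial_\tau,\qquad \partial_{e_a}\partial_{e_b}
\label{eq:operators}
\end{equation}
to Eqs.~\eqref{eq:linA}--\eqref{eq:linC}. These operators produce solutions sourced only by $k$, only by $V$, and only by $Z^{ab}$, respectively.

\subsection{The profile}

Call the first of these solutions $u_0$. It is constant by Eq.~\eqref{eq:linB}. Equation~\eqref{eq:linA} gives
\begin{equation}
u_0\,j\,\ell_\phi=(n-1)kg^{2n-2},
\label{eq:u0}
\end{equation}
so $u_0\neq0$. Equation~\eqref{eq:linC} then reduces to $(j_\phi/j)_\phi=0$, and
\begin{equation}
j=j_0e^{-\epsilon\phi}
\label{eq:j}
\end{equation}
for constants $j_0\neq0$ and $\epsilon$. If instead $\ell$ is constant, $g$ and $h$ are exponentials, and Eq.~\eqref{eq:j} again holds. In both cases, the logarithmic derivative of $j=-g^{n-1}h/\ell$ gives
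\begin{equation}
\ell_\phi=(n-1)\ell^2+\epsilon\ell-\frac1{2n}.
\label{eq:riccati}
\end{equation}
The substitution $y=g^{1-n}$ turns this into
\begin{equation}
y_{\phi\phi}=\epsilon y_\phi+\frac{n-1}{2n}\,y ,
\label{eq:ylinear}
\end{equation}
whose characteristic roots are $a_\pm$.

Fix one member and a maximal radial interval on which $\phi'\neq0$. By Eq.~\eqref{eq:j}, $\partial_\phi\ln|r^n\phi'|$ is locally constant on this interval, and therefore constant. Thus $r^n\phi'$ cannot vanish at an endpoint inside the exterior, and the interval is the whole exterior. The function $r^{1-n}$ solves Eq.~\eqref{eq:ylinear} there and vanishes at the finite limiting value of $\phi$. After a shift and reflection, it is a positive multiple of $e^{a_+\phi}-e^{a_-\phi}$ with $\phi>0$. In particular, $\ell$ is not constant on any interval.

The functions $\ell$ and $h$ are shared by neighboring members. Hence $\epsilon$, the shift, the reflection, and $j_0$ are locally constant on the family, and constant by connectedness. Finally, $h=j_0e^{-\epsilon\phi}y_\phi/(n-1)$. Rescaling $t$ sets $j_0=\chi$, which proves Eq.~\eqref{eq:profile}.

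\subsection{The couplings}

We now have
\begin{equation}
\ell=-\frac{y_\phi}{(n-1)y},\qquad
\ell_\phi=\frac{(n-1)e^{\epsilon\phi}}{\chi^2y^2},
\end{equation}
so Eq.~\eqref{eq:u0} gives $u_0=k\chi$.

For the solution sourced by $V$, Eq.~\eqref{eq:linC} integrates to $u_\phi+(\epsilon-2\ell)u=v_2/\chi$. Its general solution is $u=e^{-\epsilon\phi}g^2I/\chi$. Equation~\eqref{eq:riccati} then gives
\begin{equation}
(\ell u)_\phi=\frac{v_2\ell}{\chi}+\Bigl[(n+1)\ell^2-\frac1{2n}\Bigr]u .
\end{equation}
Substitution into $V=-njg^{-2n}(\ell u)_\phi$ yields Eq.~\eqref{eq:V}.

For a solution sourced by a component $Z^{ab}$, eliminating the source between Eqs.~\eqref{eq:linA} and \eqref{eq:linC} gives
\begin{equation}
\bigl[u_\phi+\bigl(\epsilon+2(n-1)\ell\bigr)u\bigr]_\phi=0 .
\end{equation}
Two independent solutions are $u=ye^{-a_\mp\phi}$. By Eq.~\eqref{eq:linA}, their sources are
\begin{equation}
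-nj(\ell u)_\phi=na_\pm e^{-2a_\mp\phi}.
\end{equation}
This proves Eq.~\eqref{eq:Z}. The source determines $u$ uniquely, so the constants agree on overlapping neighborhoods. Adding the three parts and using $U=e^{\epsilon\phi}u/\chi$ gives Eq.~\eqref{eq:U}.

\section{Proof of the Einstein--Weyl classification}
\label{app:weyl}

Put $p=r^2$. The trace equation $R_{\rm sc}=4\Lambda$ and the constraint \eqref{eq:constraint} are
\begin{equation}
(Ur')'=-\frac{\mathcal B}{3r},\qquad (Us')'=\frac{\mathcal A}{r^2},
\label{eq:EW}
\end{equation}
where
\begin{align}
\mathcal A&=\sigma(2p-z)^2+2k(3p-z)-2\Lambda p^2,\nonumber\\
\mathcal B&=2(\sigma+\Lambda)p-\sigma z .
\end{align}
Restrict to a one-parameter subfamily with $dM\neq0$. By continuity, it suffices to treat open sets on which $dr\wedge dz$ vanishes identically or nowhere.

\subsection{Dependent variables}

If $dr\wedge dz=0$, then $s=s(r)$. Let $\delta$ denote the parameter derivative at fixed $r$. Equation~\eqref{eq:normal} gives $\delta M=-s'\delta U$, so $s'$ and $\delta U$ are nonzero. By Eq.~\eqref{eq:etaweyl}, $\Psi$ depends only on $r$, and so does $r'=\Psi/(rs_r)$.

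Varying Eqs.~\eqref{eq:EW} shows that $r'\delta U$ and $s'\delta U$ are independent of $r$. Hence $s=c_1r+c_2$ with $c_1\neq0$, and Eqs.~\eqref{eq:EW} require $3\mathcal A+c_1r\mathcal B=0$. The coefficients of $r^4$ and $r^3$ in this polynomial are $3(\sigma-2\Lambda)$ and $c_1(2\Lambda-7\sigma)$. They cannot both vanish, so this case does not occur.

\subsection{Independent variables}

If $dr\wedge dz\neq0$, Eq.~\eqref{eq:etaweyl} gives $\Psi=\Psi(z)$ and $r'=\Psi_z\neq0$. Use $(p,\Psi)$ as coordinates and write $r'=h(\Psi)$, so that $z_\Psi=1/h$. Since $z'=6rh-\Psi/r$,
\begin{equation}
r\partial_R=h\mathcal D,\qquad
\mathcal D=2p\,\partial_p+(6ph-\Psi)\,\partial_\Psi .
\end{equation}
Set $Y=Uh$ and $e=h-\Psi h_\Psi$. Equations~\eqref{eq:EW} are equivalent to
\begin{gather}
\mathcal DY=-\frac{\mathcal B}{3h},\label{eq:DY}\\
\bigl[6he\,p-\Psi(h+e)\bigr]Y=h\mathcal A+\tfrac13\Psi\mathcal B .
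\label{eq:Yrational}
\end{gather}
The right side of Eq.~\eqref{eq:Yrational} is quadratic in $p$, with leading coefficient $2(2\sigma-\Lambda)h\neq0$. Thus $Y$ is rational in $p$, and Eq.~\eqref{eq:DY} is an identity of rational functions of $p$.

If $e$ vanished on an interval, $Y$ would have leading term $-2(2\sigma-\Lambda)p^2/\Psi$. Then $\mathcal DY$ would contain a nonzero $p^3$ term, which is impossible. We may therefore take $e\neq0$ and write
\begin{gather}
Y=Y_1p+Y_0+\frac{c}{p-p_*},\nonumber\\
Y_1=\frac{2\sigma-\Lambda}{3e},\qquad
p_*=\frac{\Psi(h+e)}{6he},
\end{gather}
where $Y_0$ and $c$ depend on $\Psi$. The $p^2$ term of Eq.~\eqref{eq:DY} makes $Y_1$ constant. So $e$ is constant and $h=e+c_0\Psi$ for a constant $c_0$.

Cancellation of the double pole requires
\begin{equation}
c\Bigl[\frac{\Psi h}{e}\,\partial_\Psi p_*-2p_*\Bigr]=0 .
\end{equation}
The bracket is a rational function of $\Psi$ equal to $-\Psi/(3e)+O(\Psi^2)$ near zero. It is not identically zero, so $c=0$. The remaining terms of Eq.~\eqref{eq:DY} are
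\begin{equation}
2Y_1+6h\,\partial_\Psi Y_0=-\frac{2(\sigma+\Lambda)}{3h},\qquad
\Psi\,\partial_\Psi Y_0=-\frac{\sigma z}{3h}.
\end{equation}
Eliminating $Y_0$ gives
\begin{equation}
3\sigma z=\Psi\Bigl(\frac{2\sigma-\Lambda}{e}+\frac{\sigma+\Lambda}{h}\Bigr).
\label{eq:zPsi}
\end{equation}
Its derivative with respect to $\Psi$ is equivalent to
\begin{equation}
(2\sigma-\Lambda)h^2-3\sigma eh+(\sigma+\Lambda)e^2=0 .
\end{equation}
This is a nontrivial quadratic with constant coefficients. Hence $h$ is constant, $h=e$, and Eq.~\eqref{eq:zPsi} gives $\Psi=hz$.

Along each solution, the last relation reads $r\,ds/dr=3r^2-s$. Thus $s=r^2+c_3/r$, with $c_3$ depending on the member. Integrating the first of Eqs.~\eqref{eq:EW}, and fixing the constant by $R_{\rm sc}=4\Lambda$, we find
\begin{equation}
h^2U=k+\frac{\sigma c_3}{3r}-\frac{\Lambda r^2}{3},\qquad r'=h .
\end{equation}
This is the Schwarzschild--(anti-)de Sitter metric. Conversely, that family has constant $r'$ and $\Psi=r'z$, so Eq.~\eqref{eq:etaweyl} gives $\eta=0$.

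\end{document}
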